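\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ei}{\mathbb{E}_\infty}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tate}{\operatorname{Tate}}

\title{Strictly Commutative Periodic Complex Orientations of $TMF_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $TMF_1(N)$ receives an $\Ei$-ring map from periodic complex bordism if and only if $N\geq4$. For every level $N\geq2$ and every period we determine exactly which modular units are the image of the periodicity class under an $\Ei$-ring map. We also find all periods to which the elliptic genus of level $N$ extends.
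\end{abstract}

\section{Introduction}

An even ring spectrum $E$ always has a complex orientation $MU\to E$. If $\pi_2E$ contains a unit, the orientation extends to periodic complex bordism $MUP=\bigvee_{n\in\Z}\Sigma^{2n}MU$, and the Bott class can be sent to any unit we like. When $E$ is an $\Ei$-ring spectrum and the maps are required to be $\Ei$, both steps become arithmetic problems.

The first step has been studied for a long time. Ando \cite{And} found the condition that power operations impose on an orientation, and Hopkins and Lawson \cite{HoL} showed that it suffices at height one. For topological modular forms, Ando, Hopkins and Rezk \cite{AHR} constructed the string orientation, and Wilson \cite{Wil} carried their method over to the spectra with level structure of Hill and Lawson \cite{HiL}. Absmeier \cite[Theorem 1]{Abs} then obtained $\Ei$-orientations $MU\to Tmf_1(N)$ after adjoining $N$-th roots of unity. Senger \cite{Sen} proved that Ando's condition suffices for even Landweber exact rings of height at most two. He deduced that Hirzebruch's elliptic genus of level $N$, realized as a ring map by Meier \cite{Mei}, is an $\Ei$-map $MU\to tmf_1(N)$ for all $N\geq2$.

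Less is known about the second step. Balderrama \cite[Theorem 6.5.3]{Bal} treats $K(1)$-local rings and Lubin--Tate spectra of height at most two, and uniqueness at height two is added in \cite[Section 3]{Sen}. Burklund, Schlank and Yuan \cite{BSY} treat Lubin--Tate spectra over algebraically closed fields. All these targets are $K(n)$-local. For $TMF_1(N)$ the best result we know of is that of Quinn and Zhu \cite{QZ}, who construct an $\mathbb{E}_6$-map from $MUP$ to every even periodic $\Ei$-ring. Hui and Luecke \cite{HuL} decide the related question of which suspensions of $TMF$ are strict Picard elements.

In this work we settle the second step for $TMF_1(N)$. A unit $u\in\pi_{2d}TMF_1(N)$ is a modular form of weight $d$ whose zeros and poles lie at the cusps. Let $\delta(u)\in\Z$ be its order of vanishing at the cusp $(\Tate(q),\zeta_N)$, that is, at $i\infty$.

\begin{theo}\label{main}
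For every $N\geq4$ there is an $\Ei$-orientation $MU\to Tmf_1(N)$ which extends to a map of $\Ei$-ring spectra
$$MUP\longrightarrow TMF_1(N).$$
A unit $u\in\pi_2TMF_1(N)$ is the image of the Bott class under an $\Ei$-map $MUP\to TMF_1(N)$ if and only if $N$ or $\delta(u)$ is even.
\end{theo}

No roots of unity are adjoined here. Both parities of $\delta$ occur, since multiplying $u$ by $\Delta/u^{12}$ changes the parity. So for odd $N$ some units are excluded.

To include the levels $2$ and $3$ we allow longer periods. For $d\geq1$ let
$$MUP_d=\bigvee_{n\in\Z}\Sigma^{2dn}MU$$
be the Thom spectrum of virtual complex bundles of rank divisible by $d$. The \emph{periodicity element} of a ring map $MUP_d\to E$ is the image in $\pi_{2d}E$ of the bottom class of $\Sigma^{2d}MU$.

\begin{theo}\label{units}
Let $N\geq2$ and $d\geq1$. Let $u\in\pi_{2d}TMF_1(N)$ be a unit, and write its expansion at the cusp $(\Tate(q^N),q)$ as
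$$u=c\,q^v\prod_{n\geq1}(1-q^n)^{e_n}.$$
Then $u$ is the periodicity element of an $\Ei$-map $MUP_d\to TMF_1(N)$ if and only if
\begin{enumerate}
\item $e_n\in d\,\Z[\frac1N]$ for all $n$;
\item $\delta(u)\in2d\,\Z[\frac1N]$;
\item for every prime $p\nmid N$, the number $c^{p-1}$ is a $d$-th power in $1+p\Z_p$.
\end{enumerate}
In this case there are uncountably many such maps whose restriction to $MU$ factors through an $\Ei$-orientation of $Tmf_1(N)$.
\end{theo}

\begin{coro}\label{periods}
Put $d_2=4$, $d_3=3$, and $d_N=1$ for $N\geq4$. There is an $\Ei$-map $MUP_d\to TMF_1(N)$ if and only if $d_N\mid d$. This is also the condition for a map of homotopy ring spectra to exist.
\end{coro}

The elliptic genus itself does not give Theorem \ref{main}.

\begin{theo}\label{genus}
Let $N\geq2$. The elliptic genus of level $N$ extends to an $\Ei$-map $MUP_d\to TMF_1(N)$ if and only if $d$ is divisible by $N\cdot\gcd(2,N)$.
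\end{theo}

\begin{remark}
Condition 3 is not implied by the other two. Let $N\geq4$ be even, $w$ a unit of weight one and $p\nmid N$ a prime. Then $2w^p$ is the periodicity element of an $\Ei$-map if and only if $2^{p-1}\equiv1\bmod p^2$.
\end{remark}

\subsection{Outline of the Work}

Section 2 collects what we need about theta functions and modular units. Section 3 expresses the power operations of $TMF_1(N)$ through $q$-expansions. In Section 4 we combine the chromatic analysis of $gl_1$ from \cite{AHR} with the Kahn--Priddy theorem. This leads in Section 5 to the following periodic form of Senger's theorem. Norm coherence is Ando's condition, recalled in Definition \ref{coherent}.

\begin{theo}\label{criterion}
Let $E$ be an even Landweber exact $\Ei$-ring spectrum of height at most two. Let $t\in\widetilde E^2(\CP^\infty)$ be a complex orientation and $u\in\pi_{2d}E$ a unit. There is an $\Ei$-map $MUP_d\to E$ with complex orientation $t$ and periodicity element $u$ if and only if $ut^d$ is norm coherent. For $d=1$ this map is unique up to homotopy.
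\end{theo}

At the end of Section 5 we derive the three conditions of Theorem \ref{units}. The parity obstruction comes from a congruence modulo $24$ between the zeroth and second moments of a measure, together with the failure of the weight two Eisenstein series to be modular modulo $p$. In Section 6 we construct orientations by averaging theta functions against measures which exist at all primes at once. Such measures were studied in connection with orientations by Naumann and Sprang \cite{NS}. The relation between the zeroth moment and a modular unit is a form of Katz's $p$-adic Kronecker limit formula \cite{Ka2}.

\subsection{Notations and Conventions}

We fix $N\geq2$ and put $\Lambda=\Z[\frac1N]$. Thom spectra carry their Thom $\Ei$-structure, which for $MUP$ differs from that of Snaith's model \cite{HY}. A spectrum is \emph{even} if its odd homotopy groups vanish. A Landweber exact ring has \emph{height at most two} if $v_2$ is a unit modulo $(p,v_1)$ for every prime $p$. We write $bu=\tau_{\geq2}ku$, and $\gamma$ for the line bundle $\mathcal O(1)$ on $\CP^\infty$.

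\section{Modular Forms}

\subsection{The $q$-Expansion Principle}\label{qexp}

Let $\mathcal M_1(N)$ be the stack over $\Lambda$ of elliptic curves with a point $P$ of exact order $N$. Put $MF_k=H^0(\mathcal M_1(N),\omega^{\otimes k})$, and let $\overline{MF}_k\subset MF_k$ consist of the forms which are holomorphic at the cusps. Unless stated otherwise, the \emph{expansion} of a form is its value on
$$\bigl(\Tate(q^N)=\mathbb G_m/q^{N\Z},\ P=q,\ dy/y\bigr),$$
where $y$ is the coordinate of $\mathbb G_m$. The fibres of $\mathcal M_1(N)$ are smooth and geometrically connected. Hence the expansion map $MF_k\to\Lambda((q))$ is injective, and it stays injective modulo every prime \cite{Ka1}. In particular, a form over $\Q$ or $\Q_p$ with $p$-integral expansion is $p$-integral. The same holds for $\overline{MF}_k$.

\begin{lemma}\label{weights}
$MF_d$ contains a unit of $MF_*$ if and only if $d_N\mid d$.
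\end{lemma}
\begin{proof}
For $N\geq3$, a curve with its point and an invariant differential has a unique equation $Y^2+a_1XY+a_3Y=X^3+a_2X^2$ with $P=(0,0)$. The form $a_3$ is a unit. For $N\geq4$ so is $a_2$, and $a_3/a_2$ has weight one. For $N=2$ the equation is $Y^2=X^3+a_2X^2+a_4X$, and $a_4$ is a unit.

Conversely, the curves $Y^2=X^3+X$ and $Y^2+Y=X^3$ have automorphisms which fix $(0,0)$ and act on $\omega$ with order $4$ and $3$ respectively. So for $N=2,3$ every form of weight not divisible by $d_N$ has a zero.
\end{proof}

\subsection{Theta Functions and Eisenstein Series}\label{theta}

Put $y=e^z$ and
$$\Pi=\prod_{n\geq1}(1-q^{Nn}),\qquad \Theta(y)=(1-y)\prod_{n\geq1}(1-q^{Nn}y)(1-q^{Nn}y^{-1}).$$
For $1\leq a\leq N/2$ define series $G_{0,k},G_{a,k}\in\Q[[q]]$ by
\begin{align*}
\sigma_0&=-y^{-1/2}\,\frac{\Theta(y)}{\Pi^2}=z\exp\Bigl(\sum_{k\geq1}G_{0,k}\frac{z^k}{k!}\Bigr),\\
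\sigma_a&=y^{a/N-1/2}\,\frac{\Theta(q^ay)}{\Theta(q^a)}=\exp\Bigl(\sum_{k\geq1}G_{a,k}\frac{z^k}{k!}\Bigr).
\end{align*}
These are classical Eisenstein series. The $G_{0,k}$ have level one. For $a\geq1$, the series $G_{a,1}$ is Hecke's series of weight one, and $G_{a,k}=-\wp^{(k-2)}(aP)$ for $k\geq3$. Thus
$$G_{a,k}\in\overline{MF}_k\otimes\Q\qquad(0\leq a\leq N/2,\ k\neq2).$$
In weight two we have
\begin{equation}\label{weighttwo}
G_{0,2}=\frac1{12}-2\sum_{n,j\geq1}jq^{Nnj},\qquad G_{a,2}=G_{0,2}-\wp(aP).
\end{equation}
Here $\wp(aP)\in\overline{MF}_2\otimes\Q$ has expansion in $\frac1{12}+q\Z[[q]]$.

The series $G_{0,2}$ is not modular. We need to know that this persists modulo $p$, also for $p=2,3$. The argument is the standard one, compare \cite{Ka3}.

\begin{lemma}\label{notmodular}
Let $p\nmid N$. There is no $F\in MF_2\otimes\Q_p$ such that all coefficients of $G_{0,2}-F$ lie in $p\Z_p$.
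\end{lemma}
\begin{proof}
Pulling back along $\mathcal M_1(N^2)\to\mathcal M_1(N)$, $P\mapsto NP$, we may assume $N\geq4$. Then $\mathcal M_1(N)$ is an affine curve and there is a unit $w$ of weight one. Let $\vartheta=\frac qN\frac{d}{dq}$. For $f\in MF_k$, the Serre derivative $\vartheta f-kG_{0,2}f$ lies in $MF_{k+2}\otimes\Q$.

Suppose that $F$ exists. Then $\vartheta f-k(G_{0,2}-F)f$ is a modular form with $p$-integral expansion, and it is congruent to $\vartheta f$. So $\vartheta$ maps $MF_k/p$ to $MF_{k+2}/p$. Write the Hasse invariant as $hw^{p-1}$ with $h\in MF_0/p$. Its expansion is $1$, so $\vartheta h=h\cdot\vartheta w/w$. Hence $\vartheta h$ vanishes at the supersingular points. But $\vartheta h$ corresponds to $dh$ under the Kodaira--Spencer isomorphism, and $h$ has simple zeros by Igusa's theorem \cite[12.4.3]{KM}. This is a contradiction.
\end{proof}

\subsection{Modular Units}\label{modularunits}

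For $1\leq a\leq N/2$, the Klein form $\mathfrak k_a$ of the point $aP$ has weight $-1$ and no zeros or poles away from the cusps. We scale it so that its expansion is
$$\mathfrak k_a=q^{a(a-N)/2N}\,\Theta(q^a)/\Pi^2 .$$
At $i\infty$ it is a power series in $e^{2\pi i\tau}$ with nonzero constant term. By \cite[Chapter 3, Theorem 4.1]{KL}, its power with exponent $N\gcd(2,N)$ is modular for $\Gamma(N)$, and hence for $\Gamma_1(N)$. This power and its inverse have integral expansions, so it is a unit of $MF_*$.

The following lemma is well known. Streng \cite{Str} proves a finer integral statement.

\begin{lemma}\label{product}
Let $u\in MF_d$ be a unit with expansion $cq^v\prod(1-q^n)^{e_n}$. Then $c\in\Lambda^\times$ and $e_n\in\Lambda$, and there are $m_a\in\Lambda$ with
$$u=c\,q^v\,\Pi^{2d}\prod_{1\leq a\leq N/2}\Theta(q^a)^{m_a}.$$
They satisfy
$$12\,\delta(u)=d+\sum_am_a,\qquad v=N\delta(u)+\sum_am_a\frac{a(a-N)}{2N}.$$
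All $e_n$ lie in $d\Lambda$ if and only if all $m_a$ do.
\end{lemma}
\begin{proof}
The expansion is a unit of $\Lambda((q))$, which gives the claims on $c$ and $e_n$. Taking divisors embeds the homogeneous units of $MF_*\otimes\Q$, modulo constants, in the free abelian group on the Galois orbits of cusps. There are $\lfloor N/2\rfloor+1$ such orbits \cite{DvH}. The forms $\Delta=q^N\Pi^{24}$ and $\mathfrak k_a$ are multiplicatively independent, as their product expansions show. So for some $M\geq1$ and rational numbers $\delta,m_a$, the form $u^M$ is a constant multiple of $\Delta^{M\delta}\prod\mathfrak k_a^{Mm_a}$.

Comparing orders at $i\infty$ gives $\delta=\delta(u)$. Comparing weights and expansions gives the three formulas. Finally $e_n=2d$ for $N\mid n$, and $e_n=m_a$ for $n\equiv\pm a$ with $1\leq a<N/2$. If $N$ is even, then $e_n=2m_{N/2}$ for $n\equiv N/2$, and $2$ is a unit of $\Lambda$.
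\end{proof}

\subsection{The Frobenius and the Norm Operator}\label{normop}

Fix a prime $p\nmid N$ and let $R$ be the $p$-completion of $\Z_p((q))$. Give $R[[y-1]]$ the $(p,y-1)$-adic topology. It carries the lift of Frobenius $\psi$ and Coleman's norm operator \cite{Col},
$$\psi f(q,y)=f(q^p,y^p),\qquad \Nm f(y)=\prod_{\zeta^p=1}f(\zeta y).$$
Both are continuous and multiplicative, and both are congruent to $f\mapsto f^p$ modulo $p$. They agree on $1-y$. So if $f$ is a unit times a power of $y-1$, we may define
$$\D(f)=\Nm(f)/\psi(f)\in1+pR[[y-1]].$$
The map $\D$ is multiplicative. The identity $\prod_\zeta(1-\zeta T)=1-T^p$ gives
\begin{equation}\label{thetacoherent}
\D\bigl(\Theta(q^ay^x)\bigr)=1\qquad(0\leq a<N,\ x\in\Z_p^\times).
\end{equation}
Moreover, for $b\in\Z_p^\times$ and $s\in\Z_p$,
\begin{equation}\label{easyvalues}
\D(q)=\D(1-y)=1,\qquad\D(b)=b^{p-1},\qquad\D(y^s)=\pm1,
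\end{equation}
where the sign is $+$ if $p$ is odd.

\section{Topological Modular Forms}

\subsection{Generalities}

The $\Ei$-ring $TMF_1(N)$ is even and Landweber exact of height at most two, with $\pi_{2k}=MF_k$. The ring $Tmf_1(N)$ is complex orientable, with $\pi_{2k}=\overline{MF}_k$. See \cite[Section 4.1]{Sen} and \cite{Mei}.

The formal group of the Tate curve is $\widehat{\mathbb G}_m$. So every class in $TMF_1(N)^{2*}(\CP^\infty)$ has an expansion in $\Lambda((q))[[y-1]]$. For a complex orientation it has the form
\begin{equation}\label{charseries}
t=z\exp\Bigl(\sum_{k\geq1}g_k\frac{z^k}{k!}\Bigr),\qquad g_k\in MF_k\otimes\Q .
\end{equation}

\begin{lemma}\label{integral}
Let $g_k\in\overline{MF}_k\otimes\Q$. Suppose that the series \eqref{charseries} lies in $R[[y-1]]$ for every $p\nmid N$. Then it is a complex orientation of $Tmf_1(N)$.
\end{lemma}
\begin{proof}
Write it as $\sum_{i\geq0} b_i\,t_0^{i+1}$ for a fixed orientation $t_0$ of $Tmf_1(N)$. Then $b_0=1$, and $b_i\in\overline{MF}_i\otimes\Q$ has $p$-integral expansion for all $p\nmid N$. Hence $b_i\in\overline{MF}_i$.
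\end{proof}

\subsection{Power Operations}\label{power}

Let $E$ be an even Landweber exact $\Ei$-ring with orientation $t$, and let $p$ be a prime. Let $\chi$ be a faithful character of $C_p$ and $x$ its Euler class. Put $\langle p\rangle(x)=[p](x)/x=p+\cdots$. This element generates the transfer ideal $I$, and
$$E^*(BC_p\times\CP^\infty)/I=B[[t]],\qquad B=E^*[[x]]/\langle p\rangle(x).$$
Write $\mathcal P\colon E^0(X)\to E^0(BC_p\times X)$ for the total power operation.

\begin{defi}\label{coherent}
A class $f\in E^0(\CP^\infty)$ is norm coherent if for every prime $p$
$$\mathcal P(f)\equiv\prod_{i=0}^{p-1}f(\chi^i\otimes\gamma)\mod I .$$
\end{defi}

\begin{lemma}\label{algebra}
\begin{enumerate}
\item The ring $B$ is torsion free, and the elements $[i](x)$ for $0<i<p$ are not zero divisors in it.
\item The map $E^*(BC_p)\to E^*\times B$ is injective.
\item Let $E^*\to A^*$ be a map to a torsion free graded ring which is injective and injective modulo $p$. Then $B[[t]]\to A^*[[x,t]]/\langle p\rangle(x)$ is injective.
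\end{enumerate}
\end{lemma}
\begin{proof}
Modulo a prime $l\neq p$ the series $\langle p\rangle(x)$ is a unit. Modulo $p$ it begins with $v_1x^{p-1}$. So it is not a zero divisor modulo any prime, and $B$ is torsion free. In $B$ the element $x$ divides $p$, and $\operatorname{Aut}(C_p)$ permutes the $[i](x)$ transitively. This proves 1.

If $\langle p\rangle(x)b(x)$ has constant term zero, then $x$ divides $b$. This proves 2.

For 3, suppose that $b\in A^*[[x,t]]$ and that $\langle p\rangle(x)b$ has coefficients in $E^*$. The group $A^*/E^*$ has no $p$-torsion. By induction on the power of $x$, the coefficients of $b$ lie in $E^*$.
\end{proof}

\begin{prop}\label{tate}
Let $t$ be a complex orientation of $TMF_1(N)$ and $u\in MF_d$ a unit. Then $ut^d$ is norm coherent if and only if its expansion satisfies $\D(ut^d)=1$ for all $p\nmid N$.
\end{prop}
\begin{proof}
Put $E=TMF_1(N)$. If $p\mid N$ then $B=0$, so let $p\nmid N$. The ring $V=\pi_0L_{K(1)}(KU\wedge E)$ is Katz's ring of generalized $p$-adic modular functions. Modulo transfers, the total power operation on $V$ is the operator $\psi$ of its $\theta$-algebra structure. By the construction of topological modular forms this operator is Katz's Frobenius. It divides by the canonical subgroup and pushes the point $P$ forward. See \cite[Chapter 12]{DFHH}, \cite[Section 2.2]{Wil} and \cite[Sections 2.4 and 3.2]{Abs}.

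The quotient of $(\Tate(q^N),q)$ by $\mu_p$ is $(\Tate(q^{pN}),q^p)$. So the expansion $V\to R$ carries the Frobenius to $q\mapsto q^p$. In $K$-theory we have $y=[\gamma]$ and $\mathcal P(y)=y^p$. Since $\mathcal P$ is a ring map modulo $I$, the composite
$$E^0(BC_p\times\CP^\infty)/I\to V[\zeta_p][[y-1]]\to R[\zeta_p][[y-1]]$$
sends $\mathcal P(f)$ to $\psi(f)$. It sends $\prod_if(\chi^i\otimes\gamma)$ to $\Nm(f)$. It is injective by Lemma \ref{algebra}.3 and Section \ref{qexp}.
\end{proof}

\section{Generalities on $\Ei$-Orientations}

In this section $E$ is an even Landweber exact $\Ei$-ring of height at most two.

\subsection{Thom Spectra}\label{thom}

Let $k\to pic(\Sph)$ be a map of connective spectra. The space of $\Ei$-maps from its Thom spectrum to $E$ is the space of null homotopies of $k\to pic(E)$ \cite{ABGHR,AB}. If it is nonempty, its set of components is a torsor for $[k,gl_1E]$.

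The ring $MUP_d$ belongs to the pullback $k_d$ of $ku\to H\Z$ along $d\colon H\Z\to H\Z$. The vector space $\mathbb C^d$ defines a map $\Sph\to k_d$. The square
\begin{equation}\label{pushout}
\begin{array}{ccc}
\tau_{\geq1}\Sph&\longrightarrow&\Sph\\
\downarrow&&\downarrow\\
bu&\longrightarrow&k_d
\end{array}
\end{equation}
is a pushout, because it induces the identity of $H\Z$ on horizontal cofibres.

Fix an orientation $t$, with Thom classes $U_t$, and a unit $u\in\pi_{2d}E$. A virtual bundle $\xi$ of rank $dn$ over $X$ has the Thom class $U(\xi)=u^nU_t(\xi)$ of degree zero. Let $W$ be the complex regular representation of $C_p$. The total power of $U(\xi)$ is a Thom class for $W\otimes\xi$, so
$$\mathcal P\,U(\xi)=\alpha(\xi)\,U(W\otimes\xi)\qquad\text{with}\quad\alpha(\xi)\in E^0(BC_p\times X)^\times .$$
The unit $\alpha(\xi)$ is natural, takes sums to products, and restricts to $1$ on $X$. In rank zero it depends only on $t$. Ando's criterion for $t$ says that $\alpha(\gamma-1)\equiv1\bmod I$ for all $p$.

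\begin{prop}[{\cite[Theorem 1.4]{Sen}}]\label{senger}
A complex orientation of $E$ which satisfies Ando's criterion lifts to an $\Ei$-map $MU\to E$, uniquely up to homotopy.
\end{prop}

\subsection{Chromatic Localizations of the Spectrum of Units}\label{chromatic}

Put $g=\tau_{\geq1}gl_1E$. Its homotopy groups are even and torsion free. Fix $p$ and write $Lg=L_{K(1)\vee K(2)}g$. For $n\geq1$ the functor $L_{K(n)}$ factors through $\Omega^\infty$, by the Bousfield--Kuhn functor \cite{Kuh}. Hence $L_{K(n)}g\simeq L_{K(n)}E$, and the fracture square becomes a fibre sequence
\begin{equation}\label{fracture}
Lg\to L_{K(1)}E\times L_{K(2)}E\to L_{K(1)}L_{K(2)}E .
\end{equation}
We will not need to know the second map. The three localizations of $E$ are even with torsion free homotopy. Indeed, on even Landweber exact rings $L_{K(n)}$ inverts $v_n$ and completes at the regular ideal $(p,\dots,v_{n-1})$.

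\begin{lemma}\label{discrepancy}
If $\pi_iX=0$ for $i<4$, then $[X,g^\wedge_p]\to[X,Lg]$ is injective.
\end{lemma}
\begin{proof}
The ring $E_{(p)}$ is $E(2)$-local. By \cite[Theorem 4.11]{AHR}, the fibre of $gl_1E_{(p)}\to L_{E(2)}gl_1E_{(p)}$ has no homotopy above degree $2$. Completing at $p$ raises this bound by at most one. So the fibre of $g^\wedge_p\to Lg$ has no homotopy above degree $3$.
\end{proof}

\subsection{The Kahn--Priddy Map}

The virtual $\Sigma_p$-set $\{1,\dots,p\}-p$ defines a map $\Sigma^\infty B\Sigma_p\to\tau_{\geq1}\Sph$. The Kahn--Priddy theorem \cite{KP} says that its $p$-localization $\lambda$ has a section after applying $\Omega^\infty$.

\begin{prop}\label{detect}
Restriction to the spaces $BC_p$ gives an injection
$$[\tau_{\geq1}\Sph,gl_1E]\hookrightarrow\prod_pE^0(BC_p)^\times .$$
\end{prop}
\begin{proof}
The spectrum $\tau_{\geq1}\Sph$ is the sum of its $p$-localizations, and $\Sigma^\infty BC_p\to(\Sigma^\infty B\Sigma_p)_{(p)}$ has a section. So it suffices to show $[\Sigma F,g]=0$, where $F$ is the fibre of $\lambda$.

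The map $\lambda$ is surjective on homotopy groups. It is injective in degrees at most $2$. For odd $p$ the source vanishes there, and for $p=2$ both $\pi_1$ and $\pi_2$ are $\Z/2$ on each side. Hence $\pi_i\Sigma F=0$ for $i<4$. Since the homotopy of $F$ is $p$-power torsion, Lemma \ref{discrepancy} embeds $[\Sigma F,g]=[\Sigma F,g^\wedge_p]$ in $[\Sigma F,Lg]$.

By the Bousfield--Kuhn functor, $L_{K(n)}\lambda$ has a section for $n=1,2$. The reduced $K(1)$-homology of $B\Sigma_p$ has rank one, so $F$ is $K(1)$-acyclic. By \eqref{fracture},
$$[\Sigma F,Lg]\cong[\Sigma F,L_{K(2)}E].$$
The section for $n=2$ makes this group a summand of $(L_{K(2)}E)^{-1}(B\Sigma_p)$. That is in turn a summand of $(L_{K(2)}E)^{-1}(BC_p)=0$.
\end{proof}

\section{The Space $Map_{\Ei}(MUP_d,TMF_1(N))$}

We first prove Theorem \ref{criterion} for a general ring $E$ as in Section 4, and then specialize.

\subsection{Existence}

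\begin{lemma}\label{ando}
If $ut^d$ is norm coherent, then $t$ satisfies Ando's criterion, and $\alpha(\mathbb C^d)=1$ for all $p$.
\end{lemma}
\begin{proof}
The class $f=ut^d$ is the Euler class of $d\gamma$. Restricting to the zero section gives
\begin{equation}\label{euler}
\mathcal P(f)=\alpha(d\gamma)\prod_if(\chi^i\otimes\gamma).
\end{equation}
By Lemma \ref{algebra}.1, the lowest coefficient of the product in $B[[t]]$ is not a zero divisor. Hence
$$\alpha(\gamma-1)^d\,\alpha(\mathbb C^d)=\alpha(d\gamma)\equiv1\mod I .$$
Restricting to a point of $\CP^\infty$ gives $\alpha(\mathbb C^d)\equiv1$. So $\alpha(\mathbb C^d)=1$ by Lemma \ref{algebra}.2. Now $\alpha(\gamma-1)$ is a $d$-th root of unity in $1+tB[[t]]$. This group is torsion free because $B$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}, existence]
The tautological Thom classes of $MUP_d$ satisfy $\mathcal PU(\xi)=U(W\otimes\xi)$. So if $(t,u)$ comes from an $\Ei$-map, then $\alpha=1$, and $ut^d$ is norm coherent by \eqref{euler}.

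Conversely, let $ut^d$ be norm coherent. By Lemma \ref{ando} and Proposition \ref{senger}, the orientation $t$ comes from a null homotopy of $bu\to pic(E)$. The unit $u$ trivializes $\Sigma^{2d}E$, so it gives a null homotopy of $\Sph\to pic(E)$. By \eqref{pushout}, the two glue to a null homotopy on $k_d$ if their difference $o\in[\tau_{\geq1}\Sph,gl_1E]$ vanishes.

The composite $BC_p\to\Omega^\infty\tau_{\geq1}\Sph\to BU$ classifies $d(W-p)$. The first null homotopy gives this bundle the Thom class $U_t(d(W-p))$. The second gives it the Thom class $\mathcal P(u)/u^p$, where $u$ is regarded as the Thom class $U(\mathbb C^d)$. The ratio of these two classes is $\alpha(\mathbb C^d)=1$. By Proposition \ref{detect}, $o=0$.
\end{proof}

\subsection{Uniqueness}

We follow the strategy of \cite[Section 3]{Sen}, after removing the two bottom cells of $ku$. The class $\gamma-1$ defines a map $C\eta=\Sigma^{-2}\CP^2\to ku$, which is an isomorphism on $\pi_i$ for $i\leq2$. Since $\pi_3ku=0$, its cofibre $Z$ has $\pi_iZ=0$ for $i<4$.

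\begin{lemma}\label{cofibre}
Let $M$ be $L_{K(1)}E$ or $L_{K(1)}L_{K(2)}E$. Then $[\Sigma Z,M]=0$, and a map $Z\to M$ which is rationally null is null.
\end{lemma}
\begin{proof}
Since $KU$ is Landweber exact, $MU_*KU$ is flat over $MU_*$. So $KU_*A=A_*\otimes_{MU_*}MU_*KU$ is even and torsion free for $A=ku$ and for $A=M$.

The map $ku\to KU$ and its complex conjugate restrict to $y-1$ and $1-y^{-1}$ in $\widetilde{KU}{}^0(\CP^2)$. These form a basis. Hence $KU_*C\eta\to KU_*ku$ is split injective, and $KU_*Z$ is even and torsion free.

The ring $M'=L_{K(1)}(KU\wedge M)$ has even, torsion free and $p$-complete homotopy. The Ext term in the universal coefficient sequence therefore vanishes, and
$$M'^*(Z)=\operatorname{Hom}_{KU_*}(KU_*Z,\pi_*M').$$
Both claims follow for $M'$. Finally, the unit of $L_{K(1)}MU$ factors through $KU^\wedge_p$ by \cite[Theorem 4.1]{HS}. So $M$ is a retract of $M'$, as in \cite[Lemma 3.4]{Sen}.
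\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}, uniqueness]
Two $\Ei$-maps $MUP\to E$ with the same $t$ and $u$ differ by a map $h\colon ku\to gl_1E$. It vanishes on $\pi_0$ and on $\Sigma^\infty\CP^\infty$. The map $\Sigma^\infty\CP^\infty\to bu$ is a rational equivalence and $\pi_*g$ is torsion free, so $h$ is zero on all homotopy groups.

The restriction of $h$ to $C\eta$ thus comes from a class in $\pi_2g$ on the top cell. Twice this class is the value of $h$ on a generator of $\pi_2C\eta$, so the class is zero. Hence $h$ factors through a map $\bar h\colon Z\to g$. This map is rationally null, because $ku\to Z$ is surjective on rational homotopy.

The rationalizations of $Z$ and of $\prod_pg^\wedge_p$ are even. By the arithmetic square and Lemma \ref{discrepancy}, it therefore suffices to show that $\bar h$ vanishes in $[Z,Lg]$ for each $p$. By \eqref{fracture} and Lemma \ref{cofibre}, this group embeds in
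$$[Z,L_{K(1)}E]\times[Z,L_{K(2)}E].$$
The first component of $\bar h$ vanishes by Lemma \ref{cofibre}. Since $ku$ is $K(2)$-acyclic, the second factor is $[\Sigma C\eta,L_{K(2)}E]=0$.
\end{proof}

\subsection{Extending over the Cusps}

\begin{prop}\label{cusps}
Suppose that the complex orientation $t$ of an $\Ei$-map $MU\to TMF_1(N)$ comes from $Tmf_1(N)$. Then the map factors through an $\Ei$-map $MU\to Tmf_1(N)$.
\end{prop}
\begin{proof}
The forms $c_4$ and $\Delta$ have no common zero. So $Tmf_1(N)$ is the pullback of
$$TMF_1(N)\to TMF_1(N)[c_4^{-1}]\leftarrow Tmf_1(N)[c_4^{-1}].$$
These three rings are even and Landweber exact of height at most two. Ando's criterion holds in the first, and hence in the second. The right-hand map is injective on homotopy, also modulo every prime. So the criterion holds in the third ring by Lemma \ref{algebra}.3. Proposition \ref{senger} gives an $\Ei$-lift of $t$ to the third ring, and shows that the two lifts to the middle ring are homotopic.
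\end{proof}

\subsection{Obstructions on the Periodicity Element}

\begin{prop}\label{necessary}
The periodicity element $u$ of an $\Ei$-map $MUP_d\to TMF_1(N)$ satisfies Conditions 1--3 of Theorem \ref{units}.
\end{prop}
\begin{proof}
Let $t$ be the orientation and fix $p\nmid N$. By Theorem \ref{criterion} and Proposition \ref{tate}, $\D(ut^d)=1$. Let $\kappa\in1+pR$ be the value of $\D(t)$ at $y=1$. Then
$$u^p/\psi(u)=\D(u)=\kappa^{-d}.$$
For a unit $f$ of $R[[y-1]]$ put
$$\ell(f)=\frac1p\log\frac{f^p}{\psi(f)}\in R[[y-1]].$$
This is the formula of Rezk's $K(1)$-local logarithm \cite{Rez}.

\emph{Condition 1.} We have $\ell(u)=-\frac dp\log\kappa\in dR$. On the other hand,
\begin{equation}\label{logu}
\ell(u)=\frac1p\log c^{p-1}-\sum_{n\geq1}e_n\sum_{p\nmid j}\frac{q^{nj}}j .
\end{equation}
Induction on $n$ gives $e_n\in d\Z_p$.

\emph{Condition 3.} We may now write $u=cq^vw^d$ with $w\in1+q\Z_p[[q]]$. The element $c_p=(\kappa\D(w))^{-1}\in1+pR$ satisfies $c_p^d=c^{p-1}$. Differentiating with respect to $q$ shows that $c_p$ is constant. So $c_p\in1+p\Z_p$.

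\emph{Condition 2.} With $m_a$ as in Lemma \ref{product}, put $r_a=m_a/d\in\Lambda$ and $r=\sum r_a$. Then $1+r=12\delta(u)/d$, and we must show that $1+r\in24\Z_p$. This is clear for $p\geq5$, so let $p\in\{2,3\}$.

Write $t=(y-1)s$ and consider
$$\mu=\ell(s)+\ell(u)/d\in R[[y-1]].$$
The series $\psi(s)$ is invariant under $y\mapsto\zeta y$. Therefore
$$\sum_{\zeta^p=1}\mu(\zeta y)=\log\D(s)+\frac1d\log\D(u)=\frac1d\log\bigl(\pm\D(ut^d)\bigr)=0 .$$
By Mahler's theorem $\mu(y)=\int y^x\,d\mu(x)$ for an $R$-valued measure on $\Z_p$. The last equation says that this measure is supported on $\Z_p^\times$. There $x^2\equiv1\bmod24\Z_p$, so its zeroth and second moments agree modulo $24R$.

The zeroth moment is $\ell(u)/d$. In the notation of \eqref{charseries}, the second derivative of $\log s$ at $z=0$ is $g_2-\frac1{12}$. Hence
\begin{equation}\label{moments}
(1-p\psi)\bigl(g_2-\tfrac1{12}\bigr)\equiv\ell(u)/d\mod24R .
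\end{equation}
By Lemma \ref{product} and \eqref{weighttwo}, the series $H=-\sum_{n,j\geq1}\frac{e_n}d\,jq^{nj}$ equals
$$H=(1+r)G_{0,2}-\sum_ar_a\wp(aP)-\tfrac1{12}.$$
Since $j^{-1}\equiv j\bmod24\Z_p$ for $p\nmid j$, equation \eqref{logu} gives
$$\ell(u)/d\equiv(1-p\psi)(H+C)\mod24R,\qquad C=\frac{\log c_p}{p(1-p)} .$$
The operator $1-p\psi$ is invertible on $R$. So \eqref{moments} becomes
$$(1+r)G_{0,2}\equiv g_2+\sum_ar_a\wp(aP)-C\mod24R .$$

For $p=3$ we have $C\in\Z_3$. For $p=2$ we have $C\in2\Z_2$, because $\log\Z_2^\times=4\Z_2$. In both cases $12C\in24\Z_p$. As $12\wp(P)\in1+12\Z[[q]]$, it follows that $C\equiv12C\wp(P)\bmod24R$. We conclude that
$$(1+r)G_{0,2}-F\in24R\qquad\text{for some }F\in MF_2\otimes\Q_p .$$
If $1+r\notin24\Z_p$, then dividing by $1+r$ contradicts Lemma \ref{notmodular}.
\end{proof}

\section{Constructing Orientations}

\subsection{Measures at All Primes at Once}

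Let $\mathrm{Pol}$ be the $\Lambda$-module of polynomials $h\in\Q[x]$ with $h(\Z_p^\times)\subset\Z_p$ for all $p\nmid N$. By Lagrange interpolation, the elements of degree at most $n$ have bounded denominators. So $\mathrm{Pol}$ has a basis $h_0,h_1,\dots$ with $\deg h_n=n$. We may take
$$h_0=1,\qquad h_1=\frac{x-1}2,\qquad h_2=\frac{x^2-1}{24}.$$
Indeed, these lie in $\mathrm{Pol}$. Interpolating at $\pm1$, at $\pm1,3$ for $p\neq3$, and at $\pm1,2$ for $p=3$ shows that no larger denominators occur in leading coefficients of degree one and two.

Let $A=\operatorname{Hom}_\Lambda(\mathrm{Pol},\Lambda)$. For $p\nmid N$ let $A_p=\Z_p[[\Z_p^\times]]$ be the ring of $\Z_p$-valued measures on $\Z_p^\times$. The map $\mathrm{Pol}/p^k\to Cts(\Z_p^\times,\Z/p^k)$ is injective by definition and surjective by Mahler's theorem. So evaluation on the $h_n$ identifies
\begin{equation}\label{coordinates}
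A=\prod_{n\geq0}\Lambda\ \subset\ \prod_{n\geq0}\Z_p=A_p .
\end{equation}
An element $\nu\in A$ is thus a sequence of rational numbers $\nu(x^k)$ which is the sequence of moments of a measure for every $p\nmid N$. Convolution multiplies moments, so $A$ is a subring of each $A_p$. It contains the point mass $[c]$ for every $c\in\Lambda^\times$.

A continuous function on $\Z_p^\times$ with values in a complete $\Z_p$-module can be integrated against $\nu\in A_p$. If the module is written multiplicatively, we denote the integral by $\int^\times$. Put
$$L_p(\nu)=\int^\times x^{p-1}\,d\nu(x)\in1+p\Z_p .$$

\begin{lemma}\label{constant}
Let $c\in\Lambda^\times$ satisfy Condition 3 of Theorem \ref{units}. Then there is $\nu\in A$ with $\nu(1)=1$ and $L_p(\nu)^d=c^{p-1}$ for all $p\nmid N$.
\end{lemma}
\begin{proof}
Let $J\subset A$ and $J_p\subset A_p$ be the ideals of measures of total mass zero. The group $J_p/J_p^2$ is the maximal pro-$p$ quotient of $\Z_p^\times$, so $L_p$ induces an isomorphism $J_p/J_p^2\cong1+p\Z_p$. Condition 3 therefore says that $[c]-[1]\in dJ_p+J_p^2$.

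By \eqref{coordinates}, $J/dJ$ is the product of the $J_p/dJ_p$ over the finitely many primes with $p\mid d$ and $p\nmid N$. Lifting the factors of finitely many products, we find $\xi\in J^2$ with $[c]-[1]-\xi\in dJ$. Since $L_p(\xi)=1$ for every $p$, we can take $\nu=[1]+([c]-[1]-\xi)/d$.
\end{proof}

\subsection{Averages of Theta Functions}

\begin{prop}\label{average}
Let $\nu_a\in A$, for $0\leq a\leq N/2$, satisfy $\nu_0(1)=1$ and $\sum_a\nu_a(x^2)=0$. Then
$$t=z\exp\Bigl(\sum_{k\geq1}\sum_a\nu_a(x^k)\,G_{a,k}\frac{z^k}{k!}\Bigr)$$
is a complex orientation of $Tmf_1(N)$. For every $p\nmid N$,
$$\D(t)^{-1}=\varepsilon_p\,L_p(\nu_0)\,\D(\Pi)^2\prod_{a\geq1}\D(\Theta(q^a))^{\nu_a(1)},$$
where $\varepsilon_p=\pm1$, and $\varepsilon_p=1$ for odd $p$.
\end{prop}
\begin{proof}
By \eqref{weighttwo}, the condition on second moments cancels $G_{0,2}$. So all coefficients in the exponent are holomorphic modular forms. Since $(x^2-x)/2\in\mathrm{Pol}$, we also have $\sum_a\nu_a(x)\in2\Lambda$. Hence
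$$s=\sum_a\Bigl(\frac aN-\frac12\Bigr)\nu_a(x)\in\Lambda .$$

Fix $p\nmid N$. For $x\in\Z_p^\times$ and $a\geq1$ put
$$T_0(x)=\frac{\Theta(y^x)}{x(1-y)\Pi^2},\qquad T_a(x)=\frac{\Theta(q^ay^x)}{\Theta(q^a)} .$$
These are continuous functions of $x$ with values in the complete $\Z_p$-module $1+(y-1)R[[y-1]]$. Replacing $y$ by $y^x$ multiplies $z^k$ by $x^k$. Comparing logarithms and using $\nu_0(1)=1$, we get
$$t=y^s\,(y-1)\prod_{a\geq0}\int^\times T_a(x)\,d\nu_a(x).$$
Thus $t\in R[[y-1]]$, and Lemma \ref{integral} shows that $t$ is an orientation.

By \eqref{thetacoherent} and \eqref{easyvalues},
$$\D(T_0(x))=x^{1-p}\,\D(\Pi)^{-2},\qquad\D(T_a(x))=\D(\Theta(q^a))^{-1}.$$
The map $\D$ is a continuous homomorphism to the complete $\Z_p$-module $1+pR[[y-1]]$, so it commutes with the integrals. The formula follows, with $\varepsilon_p=\D(y^s(y-1))$.
\end{proof}

\subsection{Proofs of the Main Results}

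\begin{proof}[Proof of Theorem \ref{units}]
The conditions are necessary by Proposition \ref{necessary}. Suppose that they hold. With $m_a$ as in Lemma \ref{product}, put $r_a=m_a/d$ and $r=\sum r_a$. Condition 1 gives $r_a\in\Lambda$. Condition 2 gives $1+r=12\delta(u)/d\in24\Lambda$.

Let $\nu_0$ be the measure of Lemma \ref{constant}. It has mass one, so $\nu_0(x^2)\in1+24\Lambda$. Hence $\nu_0(x^2)+r\in24\Lambda$. By \eqref{coordinates} there is $\nu'\in A$ with
$$\nu'(1)=\nu'(x)=0,\qquad\nu'(x^2)=-\nu_0(x^2)-r .$$
Put $\nu_1=r_1[1]+\nu'$, and $\nu_a=r_a[1]$ for $a\geq2$. Let $t$ be the orientation of Proposition \ref{average}. By Lemma \ref{product},
$$\D(u)=c^{p-1}\,\D(\Pi)^{2d}\prod_{a\geq1}\D(\Theta(q^a))^{m_a}.$$
Therefore $\D(ut^d)=\varepsilon_p^d$ for all $p\nmid N$.

This is $1$ unless $p=2$, $d$ is odd and $\varepsilon_2=-1$. In that case we replace $t(y)$ by the orientation $-t(y^{-1})$, which turns $f=ut^d$ into $-f(y^{-1})$. The map $\D$ commutes with $y\mapsto y^{-1}$, and $\D(-1)=(-1)^{p-1}$. So now $\D(ut^d)=1$ for all $p\nmid N$.

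By Proposition \ref{tate} and Theorem \ref{criterion}, the pair $(t,u)$ comes from an $\Ei$-map $MUP_d\to TMF_1(N)$. Its restriction to $MU$ factors through $Tmf_1(N)$ by Proposition \ref{cusps}.

Finally, the values $\nu'(h_{2n})$ for $n\geq2$ are arbitrary. Fixing the other values, different choices give different even moments. Since $G_{1,k}\neq0$ for even $k$, they give uncountably many different orientations $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{periods} and Theorem \ref{main}]
A ring map $MUP_d\to TMF_1(N)$ provides a unit of weight $d$. So $d_N\mid d$ by Lemma \ref{weights}.

Conversely, let $w$ be a unit of weight $d_N$. Then
$$u=w\cdot\bigl(w^{12/d_N}/\Delta\bigr)^{\delta(w)}$$
has weight $d_N$, and $\delta(u)=\frac{12}{d_N}\,\delta(w)^2$. If $N$ is odd then $12/d_N$ is even, so $\delta(u)\in2\Lambda$ in all cases. Since $d_N$ is a unit of $\Lambda$, the conditions of Theorem \ref{units} hold for $u$. For multiples $d$ of $d_N$ we restrict along $MUP_d\to MUP_{d_N}$. This proves the corollary and the first statement of Theorem \ref{main}.

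For $d=1$, Conditions 1 and 3 always hold, and Condition 2 says that $N$ or $\delta(u)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
The orientation $t$ of the elliptic genus of level $N$ is characterized by $t^N$ having divisor $N(0)-N(P)$, see \cite[Section 3]{Mei}. After applying the automorphism $P\mapsto-P$ of $TMF_1(N)$, we have $t=\sigma_0/\sigma_1$. This is Proposition \ref{average} with $\nu_0=[1]$, $\nu_1=-[1]$ and all other $\nu_a=0$. So
$$\D(t)^{-1}=\varepsilon_p\,\D\bigl(\Pi^2/\Theta(q)\bigr).$$

Suppose that $ut^d$ is norm coherent, and choose $p\nmid N$. The series $w=u\,\Theta(q)^d/\Pi^{2d}$ has $\D(w)=\pm1$, so $\ell(w)=0$. By formula \eqref{logu} applied to $w$, all exponents in its product expansion vanish. In Lemma \ref{product} we thus have $m_1=-d$ and $m_a=0$ for $a\geq2$. It follows that $\delta(u)=0$ and
$$v=\frac{d(N-1)}{2N}.$$
As $v$ is an integer, $N\gcd(2,N)$ divides $d$.

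Conversely, let $N\gcd(2,N)$ divide $d$. By Section \ref{modularunits}, $u=\mathfrak k_1^{-d}$ is a unit of weight $d$. It satisfies $\D(ut^d)=\varepsilon_p^d$. If $N$ is odd and $\varepsilon_2^d=-1$, we replace $u$ by $-u$. Then $ut^d$ is norm coherent by Proposition \ref{tate}, and Theorem \ref{criterion} applies. By Proposition \ref{senger}, the resulting map restricts on $MU$ to Senger's $\Ei$-lift of the genus.
\end{proof}

\begin{example}
For $N\geq4$ one periodic orientation can be written in closed form. The function
$$f(y)=\frac{\Theta(y)\,\Theta(q^2y)^3}{\Theta(qy)^3\,\Theta(q^3y)}$$
is invariant under $y\mapsto q^Ny$. By the usual expression of the division polynomials $\psi_n$ through the sigma function, its leading coefficient at $y=1$ is $\pm\psi_2(P)^3/\psi_3(P)=\pm a_3/a_2$. So $f$ is the expansion of a function on the universal curve with divisor
$$(0)-3(-P)+3(-2P)-(-3P).$$
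It has a simple zero at the origin, and $\D(f)=1$ by \eqref{thetacoherent}. By Theorem \ref{criterion} it defines a unique $\Ei$-map $MUP\to TMF_1(N)$. The divisor is a third difference of $(0)$, as suggested by the theorem of the cube and the norm coherence of the sigma orientation \cite{AHS}.
\end{example}

\end{document}
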